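\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Monge-Amp\`ere type equation with density in $L\log^{n-2}L$]{The complex Monge-Amp\`ere type equation on compact Hermitian manifolds with density in $L\log^{n-2}L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

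\begin{abstract}
We solve the equation $(\omega+dd^c\varphi)^n=e^{\lambda\varphi}f\omega^n$, uniquely in the class $\cE(X,\omega)$, on every compact Hermitian $n$-fold and for every $\lambda>0$, assuming only that $f\log^{n-2}(e+f)$ is integrable. The exponent $n-2$ is optimal. In particular, in contrast with the K\"ahler case, in every dimension $n\geq3$ the equation may have no solution at all for $f\in L^1$. For arbitrary non-pluripolar measures, solvability is governed by a critical value of $\lambda$, which is always finite and may be positive.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n\geq2$, and $dd^c=\frac{i}{\pi}\partial\bar\partial$. We ask for which finite positive measures $\mu\neq0$, and especially for which $\mu=f\omega^n$, there is an $\omega$-plurisubharmonic ($\omega$-psh) function $\varphi$ with
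\begin{equation}
\label{eq}
	(\omega+dd^c\varphi)^n=e^{\lambda\varphi}\mu,\qquad\lambda>0.
\end{equation}

Smooth positive densities were treated by Cherrier \cite{Ch87}. The case $\lambda=0$, where $\mu$ must be multiplied by an unknown constant, is due to Tosatti and Weinkove \cite{TW10}. Building on the pluripotential estimates of \cite{DK12,KN15}, Nguyen \cite[Theorem 0.1]{N16} proved that \eqref{eq} has a unique continuous solution when $0\leq f\in L^p$, $p>1$. Ko\l odziej and Nguyen \cite{KN21} extended this to measures well dominated by capacity. For recent work on Orlicz densities see Dang, Zhang and Zhou \cite{DZZ26}. In the scale
\[
	L\log^aL=\Big\{f\geq0:\ \int_Xf\log^a(e+f)\,\omega^n<+\infty\Big\}
\]
these results cover $a>n$. They produce bounded solutions, which in general do not exist for $a<n$, as the Monge-Amp\`ere measure of $-\log(-\log|z|)$ shows.

On a K\"ahler manifold one can go on to all non-pluripolar measures by admitting unbounded solutions \cite{GZ07,BBGZ13}. This rests on the invariance of the mass $\int_X(\omega+dd^cu)^n$. The Hermitian versions, due to Alehyane, Lu and Salouf \cite{ALS24,ALS} and to Li \cite{Li26}, impose hypotheses on these masses. Such hypotheses are not automatic: Xia and Zhang \cite{XZ26} have found a counterexample to the bounded mass property. Our aim is to determine what holds on an arbitrary compact Hermitian manifold.

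For unbounded $\varphi$ the left hand side of \eqref{eq} is the non-pluripolar measure
\[
	(\omega+dd^c\varphi)^n=\lim_{t\to+\infty}\mathbf 1_{\{\varphi>-t\}}\big(\omega+dd^c\max\{\varphi,-t\}\big)^n .
\]
We denote by $PSH(\omega)$ the set of $\omega$-psh functions which are not identically $-\infty$, and put
\[
	\cE(X,\omega)=\{u\in PSH(\omega):\ \mbox{for every }A\geq1\mbox{ there is }\rho\in PSH(\omega),\ \rho\leq Au\}.
\]
For K\"ahler $\omega$ this is a known description of the full mass class of Guedj and Zeriahi \cite{GZ07}; see \cite{ALS} for its use on Hermitian manifolds. The class contains all bounded $\omega$-psh functions.

\begin{theorem}
\label{main}
Let $f\in L\log^{n-2}L$ with $\int_Xf\omega^n>0$, and let $\lambda>0$. Then there is exactly one $\varphi\in\cE(X,\omega)$ such that
\[
	(\omega+dd^c\varphi)^n=e^{\lambda\varphi}f\omega^n .
\]
It is the decreasing limit of the continuous solutions for the densities $\min\{f,j\}$.
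\end{theorem}

For $f\in L^p$, $p>1$, this is Nguyen's solution, by uniqueness. The exponent $n-2$ cannot be lowered, even if arbitrarily singular $\omega$-psh solutions are allowed.

\begin{theorem}
\label{sharp}
For every $n\geq3$ there is a compact complex $n$-fold $X$ with the following property. For each $0\leq a<n-2$ there is $f\in L\log^aL$, $f\geq1$, such that for every Hermitian metric $\omega$ the equation \eqref{eq} with $\mu=f\omega^n$ has
\begin{itemize}
\item[(i)] no solution in $PSH(\omega)$ if $0<\lambda<\big(1-\frac a{n-2}\big)c_\omega$, where $c_\omega>0$ depends only on $\omega$;
\item[(ii)] no solution in $\cE(X,\omega)$ for any $\lambda>0$.
\end{itemize}
\end{theorem}

The restriction to small $\lambda$ in (i) is necessary. Define
\[
	\kappa(\lambda)=\inf\Big\{\int_Xe^{-\lambda u}(\omega+dd^cu)^n:\ u\in PSH(\omega)\cap C^\infty(X),\ \sup_Xu=0\Big\},
\]
a non-decreasing function of $\lambda\geq0$, and let $\lambda_c=\inf\{\lambda\geq0:\kappa(\lambda)>0\}$.

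\begin{theorem}
\label{critical}
The number $\lambda_c$ is finite on every compact Hermitian manifold.
\begin{itemize}
\item[(i)] If $\lambda>\lambda_c$, then \eqref{eq} has a solution, and a largest one, for every finite measure $\mu\neq0$ vanishing on pluripolar sets.
\item[(ii)] If $0<\lambda<\lambda_c$, then it has no solution for some $\mu=f\omega^n\neq0$ with $f\in L^1$.
\item[(iii)] If $\lambda_c=0$, then the largest solution is the unique solution in $\cE(X,\omega)$.
\item[(iv)] If $n\geq3$, $0\leq a\leq n-2$ and $\mu=f\omega^n\neq 0$ with $f\in L\log^aL$, then a solution exists for every $\lambda>\big(1-\frac a{n-2}\big)\lambda_c$.
\end{itemize}
\end{theorem}

Part (iii) applies whenever the Monge-Amp\`ere masses are bounded away from zero, and it needs no upper bound on them. By Theorem~\ref{sharp}, the dependence on $a$ in (iv) is of the right order. We also get a result for $\lambda=0$.

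\begin{corollary}
\label{zero}
Let $f\in L\log^aL$ with $a>n-2$ and $\int_Xf\omega^n>0$. Then there is a unique $c>0$ for which $(\omega+dd^c\varphi)^n=cf\omega^n$ has a solution $\varphi\in\cE(X,\omega)$. For $0\leq a<n-2$ there may be no such $c$.
\end{corollary}

\begin{remark}
We do not decide the case $a=n-2$ of Corollary~\ref{zero}. Also, when $\lambda_c>0$, the only uniqueness claimed in Theorem~\ref{critical} is that of the largest solution.
\end{remark}

The main step towards Theorem~\ref{main} is Proposition~\ref{mass}: a Monge-Amp\`ere measure with density at most $e^T$, $T$ large, has mass at least $T^{-(n-2)-\varepsilon}$. The reason is that every torsion term contains the factor $\omega^2$, so it is negligible on sets whose projections to $\bC^2$ are small. On the other hand, the sublevel sets of the potential have thickness about $e^{-T}$. Their projections therefore stay small until their capacity is about $T^{-(n-2)}$.

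Section~\ref{S1} contains the lower bounds for the mass. Section~\ref{S2} reduces the equation to finding subsolutions and proves parts (i)--(iii) of Theorem~\ref{critical}. In Section~\ref{S3} we construct the subsolutions and obtain part (iv), Theorem~\ref{main} and Corollary~\ref{zero}. The examples are given in Section~\ref{S4}.

\section{Estimates of the Monge-Amp\`ere mass on compact Hermitian manifolds}
\label{S1}

We write
\[
	k=n-2,\qquad\omega_u=\omega+dd^cu,\qquad\Vol(E)=\int_E\omega^n .
\]
The letters $c,C$ stand for positive constants which may change from line to line. Fix finitely many coordinate unit balls $\bB_\alpha$, with coordinates defined near $2\overline\bB_\alpha$, such that the balls $\frac14\bB_\alpha$ cover $X$. The Bedford--Taylor capacity of $E$ relative to a domain $D$ is denoted by $\capa(E,D)$.

We use freely the theory of Bedford and Taylor \cite{BT82,K05}, which carries over to bounded $\omega$-psh functions \cite{DK12,KN15,GL22}. This includes continuity of $\omega_u^n$ along uniformly bounded sequences which are monotone or converge in capacity, and locality in the plurifine topology. By locality, for all $u,v\in PSH(\omega)$ and $0\leq\theta\leq1$,
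\begin{equation}
\label{superadd}
	\omega_{\theta u+(1-\theta)v}^n\geq\theta^n\omega_u^n+(1-\theta)^n\omega_v^n .
\end{equation}
Every $\omega$-psh function is a decreasing limit of smooth ones \cite{BK07}. The functions $u\in PSH(\omega)$ with $\sup_Xu=0$ form a compact subset of $L^1$. They satisfy $\|\nabla u\|_{L^1}\leq C$ and
\begin{equation}
\label{skoda}
	\Vol\{u<-t\}\leq Ce^{-ct},\qquad\int_X(1+|u|)\,\omega_V^n\leq C(\|V\|_\infty)
\end{equation}
for every bounded $V\in PSH(\omega)$; see \cite{DK12} and \cite[Section 1]{N16}.

We shall also use Ko\l odziej's estimate \cite{K98,K05}. If $0\leq g\in L^p$, $p>1$, in a ball of $\bC^d$, then the psh solution of $(dd^cw)^d=g\,dV$ with zero boundary values is continuous and
\begin{equation}
\label{kol}
	\|w\|_\infty^d\leq C_p\|g\|_p .
\end{equation}
It is smooth if $g$ is smooth and positive on the closed ball \cite{CKNS85}.

The following domination principle comes from the modified comparison principle of \cite{KN15}; see \cite[Proposition 2.8]{GL22}.

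\begin{lemma}
\label{dom}
Let $u,v\in PSH(\omega)$ be bounded. If $\omega_u^n\leq\sigma\,\omega_v^n$ on $\{u<v\}$ for some $0\leq\sigma<1$, then $u\geq v$.
\end{lemma}

Local test functions are moved to $X$ in the usual way. Part (ii) below is the barrier of Guedj and Lu \cite{GL23}.

\begin{lemma}
\label{ext}
There are constants $c_0,\delta_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $0\leq w\leq1$ is psh on $\frac34\bB_\alpha$, there is $W\in PSH(\omega)$ with $0\leq W\leq1$, $\omega_W\geq\omega/2$ and $W=c_0w$ on $\frac12\bB_\alpha$. It is smooth if $w$ is.
\item[(ii)] If $0\leq g\in L^2$, there is $h\in PSH(\omega)$ with $-1\leq h\leq0$ and $\|g\|_2\,\omega_h^n\geq\delta_0\,g\,\omega^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth function on $X$, equal to $-2$ on $\frac12\bB_\alpha$ and to $3$ outside $\frac23\bB_\alpha$. For (i), take $c_0$ times a regularised maximum of $w$ and $\rho$, with $c_0$ small. For (ii) we may assume $\|g\|_2>0$. By \eqref{kol} there are psh functions $0\leq w_\alpha\leq1$ on $\bB_\alpha$ with $(dd^cw_\alpha)^n\geq c\,g\,\omega^n/\|g\|_2$. Extend them by (i), take the average and subtract $1$.
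\end{proof}

Let $\cW$ be the convex set of smooth functions $W$ with $0\leq W\leq1$ and $\omega_W\geq\omega/2$. The torsion of $\omega$ enters our arguments through the next inequality, a variant of those in \cite{Ch87,TW10,KN15}.

\begin{lemma}
\label{torsion}
Let $u\in PSH(\omega)$ be smooth, $W\in\cW$, and $\Theta=\omega_u+\omega_W$. For every smooth convex increasing $\chi\geq0$,
\[
	\int_X\chi'(W-u)\,\Theta^n\leq2^n\int_X\chi'(W-u)\,\omega_u^n+C\int_X\chi(W-u)\,\Theta^k\wedge\omega^2,
\]
where $C$ depends only on $(X,\omega)$.
\end{lemma}

\begin{proof}
Put $v=W-u$ and $R_j=\omega_u^j\wedge\omega_W^{n-1-j}$. We have $d\omega_u=d\omega_W=d\omega$, and likewise for $d^c$. Hence each term of $dd^cR_j$ is either $dd^c\omega$ times $n-2$ of the factors $\omega_u,\omega_W$, or $d\omega\wedge d^c\omega$ times $n-3$ of them. Since $\omega\leq2\Theta$, we get $dd^cR_j\leq C\Theta^k\wedge\omega^2$. Moreover $\chi'(v)dd^cv\leq dd^c\chi(v)$. Stokes' theorem gives
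\[
	\int_X\chi'(v)(\omega_W-\omega_u)\wedge R_j\leq C\int_X\chi(v)\,\Theta^k\wedge\omega^2 .
\]
Expand $\Theta^n$ and use this to replace the factors $\omega_W$ by $\omega_u$, one at a time.
\end{proof}

\begin{corollary}
\label{finite}
We have $\kappa(\lambda)>0$ for large $\lambda$. If $n=2$, then $\kappa(0)>0$.
\end{corollary}

\begin{proof}
Take $W=0$ and $\chi(s)=e^{\lambda s}/\lambda$. Then $\omega\leq\Theta$, so for $\lambda\geq2C$ the last term in Lemma~\ref{torsion} is at most half of the left hand side. If $u\leq0$, we obtain $\int_X\omega^n\leq2^{n+1}\int_Xe^{-\lambda u}\omega_u^n$.

If $n=2$, choose a Gauduchon metric $\omega'\leq\omega$. Its Monge-Amp\`ere mass does not depend on the potential. The infimum of the masses is a non-decreasing function of the metric \cite[Proposition 3.2]{GL22}, so $\kappa(0)\geq\int_X\omega'^2$.
\end{proof}

The main estimate of this section is as follows.

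\begin{proposition}
\label{mass}
For every $\varepsilon>0$ there is $T_0$ such that, if $T\geq T_0$ and $u\in PSH(\omega)\cap C^\infty(X)$ satisfies $\omega_u^n\leq e^T\omega^n$, then
\[
	\int_X\omega_u^n\geq T^{-(n-2)-\varepsilon}.
\]
\end{proposition}

For the rest of the section we fix $0<\varepsilon<1$ and such a function $u$, normalised by $\inf_Xu=0$. We put $S=T^{1+\varepsilon}$. Constants depend only on $X,\omega,\varepsilon$, and $T$ is large in terms of these. We first show that the sublevel sets of $u$ are thick, using the gluing procedure of B\l ocki and Ko\l odziej \cite{BK07}.

\begin{lemma}
\label{thick}
We have $\sup_Xu\leq CT$, and $|u(x)-u(y)|\leq1$ whenever $\operatorname{dist}(x,y)\leq e^{-CS}$.
\end{lemma}

\begin{proof}
For bounded $v\in PSH(\omega)$ we claim that
\begin{equation}
\label{stab}
	\Vol\{u<v\}\leq e^{-4T}\quad\Longrightarrow\quad u\geq v-T^{-2}(1+\osc v).
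\end{equation}
Indeed, Lemma~\ref{ext}(ii) gives $-1\leq h\leq0$ with $\omega_h^n\geq\delta_0e^{2T}\omega^n$ on $\{u<v\}$. Put
\[
	v'=(1-T^{-2})v+T^{-2}(h+\inf_Xv)\leq v .
\]
On $\{u<v'\}$ we have $\omega_{v'}^n\geq\delta_0T^{-2n}e^{2T}\omega^n\geq2\omega_u^n$. Hence $u\geq v'$ by Lemma~\ref{dom}, which proves \eqref{stab}. By \eqref{skoda} we may apply \eqref{stab} to the constant $v=\sup_Xu-C'T$. This gives $\sup_Xu\leq CT$.

Let $\varpi$ be the modulus of continuity of $u$ for the Riemannian distance; it is subadditive. Choose $A$ with $\omega\leq A\,dd^c|z|^2$ in all the charts. For $r\leq e^{-S}$ and $z\in\bB_\alpha$ put
\[
	u_r^\alpha(z)=\sup_{|y|\leq r}\big(u(z+y)+A|y|^2\big).
\]
This function is $(1+Cr)\omega$-psh. By the sub-mean value inequality, $u_r^\alpha(z)-u(z)$ is at most $Cr^2$ plus $4^n$ times the mean of $|u-u(z)|$ over the ball $B(z,2r)$. Since $\|\nabla u\|_{L^1}\leq C$, it follows that
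\begin{equation}
\label{L1}
	\|u_r^\alpha-u\|_{L^1(\bB_\alpha)}\leq Cr .
\end{equation}

The same formula defines $u_r^\alpha(z)$ for all $r\leq1$, as a convex increasing function of $\log r$. On $\bB_\alpha\cap\bB_\beta$ we have $u_r^\beta\leq u_{Cr}^\alpha+Ar^2$. Using convexity between the radii $r$ and $re^S$, we get there
\[
	|u_r^\alpha-u_r^\beta|\leq\nu:=\frac CS\big(\varpi(re^S)+1\big).
\]
Fix smooth functions $-1\leq\chi_\alpha\leq0$, equal to $0$ on $\frac12\bB_\alpha$ and to $-1$ near $\partial\bB_\alpha$. Then
\[
	\tilde u(z)=\max_{\alpha:\,z\in\bB_\alpha}\big(u_r^\alpha(z)+2\nu\chi_\alpha(z)\big)
\]
is $(1+C\nu)\omega$-psh on $X$, and $0\leq\tilde u\leq CT$. Put $v=\tilde u/(1+C\nu)-1/S$. By \eqref{L1}, $\Vol\{u<v\}\leq CSr\leq e^{-4T}$. Thus \eqref{stab} gives $u_r^\alpha-u\leq C\nu T+C/T$ on $\frac12\bB_\alpha$. Consequently
\[
	\varpi(r)\leq CT^{-\varepsilon}\big(\varpi(re^S)+1\big),\qquad r\leq e^{-S}.
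\]
Starting from $\varpi(1)\leq CT$ and iterating $J=\lceil1/\varepsilon\rceil+1$ times, we obtain $\varpi(e^{-JS})\leq CT^{-\varepsilon}\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
By Corollary~\ref{finite} we may assume $n\geq3$. Let $m=\int_X\omega_u^n$, which is positive because $\omega_u\geq\omega$ at a minimum point of $u$. Put $U(t)=\{u<t\}$ and
\begin{gather*}
	N(t)=\sup_{W\in\cW}\int_{U(t)}(\omega_u+\omega_W)^n,\qquad
	b(t)=\sup_{W\in\cW}\int_{U(t)}(\omega_u+\omega_W)^k\wedge\omega^2,\\
	Y(t)=m+\int_0^tb(s)\,ds .
\end{gather*}
These are finite by \eqref{skoda}.

\begin{claim}
\label{claim1}
$N(t+2)\leq CY(t)$ for $t\geq0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim1}]
Fix $W\in\cW$ and put $\Theta=\omega_u+\omega_W$. The sets $G(t)=\{u-W<t\}$ satisfy $U(t)\subset G(t)\subset U(t+1)$. Let
\[
	Y_W(t)=m+\int_{-\infty}^t\Big(\int_{G(s)}\Theta^k\wedge\omega^2\Big)ds .
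\]
Apply Lemma~\ref{torsion} to smooth approximations of $\chi(s)=\max\{s+t,0\}$. This gives $\int_{G(t)}\Theta^n\leq CY_W(t)$. Since $\omega\leq2\Theta$, it follows that $Y_W'\leq CY_W$ almost everywhere. Therefore
\[
	\int_{U(t+2)}\Theta^n\leq CY_W(t+2)\leq CY_W(t-1)\leq CY(t).\qedhere
\]
\end{proof}

\begin{claim}
\label{claim2}
Put $P=2/\varepsilon$. Then $b(t)\leq C\big(S^kN(t+2)\big)^PN(t)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim2}]
Fix a chart $\bB=\bB_\alpha$ such that $\frac14\bB$ meets $U(t)$. On $\bB$ the form $\omega^2$ is bounded by $C\sum_\pi\pi^*dV$, where $\pi$ runs over the coordinate projections $\bC^n\to\bC^2$ and $dV$ is the volume form of $\bC^2$. Fix one $\pi$. Let
\[
	K=\{u\leq t\}\cap\tfrac14\overline\bB,\qquad F=\pi(K),\qquad\theta=\frac P{P+1},
\]
and let $|F|>0$ be the Lebesgue measure of $F$. Choose a smooth positive $g\geq\mathbf 1_F$ on the closed unit ball of $\bC^2$ with $\|g\|_{1/\theta}\leq2|F|^\theta$. By \eqref{kol}, there is a smooth psh function $w$ on this ball with
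\begin{equation}
\label{base}
	0\leq w\leq1,\qquad(dd^cw)^2\geq c\,|F|^{-\theta}dV\quad\mbox{on }F .
\end{equation}
Let $W'\in\cW$ be the extension of $w\circ\pi$ given by Lemma~\ref{ext}(i). For $W\in\cW$ we have $(W+W')/2\in\cW$, and so
\begin{equation}
\label{btoF}
	\int_{U(t)\cap\frac14\bB}(\omega_u+\omega_W)^k\wedge\pi^*dV
	\leq C|F|^\theta\int_{U(t)}(\omega_u+\omega_W)^k\wedge\omega_{W'}^2
	\leq C|F|^\theta N(t).
\end{equation}

It remains to estimate $|F|$. By Lemma~\ref{thick}, the open set $E=U(t+2)\cap\frac12\bB$ contains the closed ball of radius $r=e^{-CS}$ about each point of $K$. Let $h$ be the relative extremal function of $E$ in $\bB$. Thus $-1\leq h\leq0$, $h=-1$ on $E$, $h\to0$ at $\partial\bB$, and $\int_\bB(dd^ch)^n=\capa(E,\bB)$.

Write the points of $\bB$ as $(x,y)\in\bC^2\times\bC^k$, and put $h_x=h(x,\cdot)$. Given $x\in F$, choose $y_0$ with $(x,y_0)\in K$ and set
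\[
	\ell(y)=\frac14\max\Big\{\frac{\log(|y-y_0|/2)}{\log(2/r)},-1\Big\}-\frac12 .
\]
The set $\{h_x<\ell\}$ contains $\{|y-y_0|\leq r\}$ and lies in $\{h_x<-\frac12\}$. The comparison principle in the slice gives
\[
	\int_{\{h_x<-1/2\}}(dd^ch_x)^k\geq\int_{\{|y-y_0|\leq r\}}(dd^c\ell)^k=\big(4\log(2/r)\big)^{-k}\geq cS^{-k}.
\]
Integrate this over $F$ against $(dd^cw)^2$. Fubini's formula applies, since it holds for smooth $h$ and passes to decreasing limits. By \eqref{base},
\begin{align*}
	cS^{-k}|F|^{1-\theta}
	&\leq\int_{\{h<-1/2\}}(dd^ch)^k\wedge\pi^*(dd^cw)^2\\
	&\leq2^n\capa\big(\{h<-\tfrac12\},\bB\big)\leq4^n\capa(E,\bB).
\end{align*}
In the second step we used the test function $(h+w\circ\pi)/2$. In the third we used the standard inequality $s^n\capa(\{h<-s\},\bB)\leq\int_\bB(dd^ch)^n$.

Since $E$ is open, $\capa(E,\bB)$ is bounded by the supremum of $\int_E(dd^c\phi)^n$ over smooth psh functions $0\leq\phi\leq1$ on $\frac34\bB$. Hence $\capa(E,\bB)\leq CN(t+2)$ by Lemma~\ref{ext}(i). We conclude that
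\[
	|F|^\theta=\big(|F|^{1-\theta}\big)^P\leq C\big(S^kN(t+2)\big)^P .
\]
Insert this in \eqref{btoF} and sum over $\pi$ and $\alpha$.
\end{proof}

By the two claims, $Z=S^kY$ satisfies $Z'\leq CZ^{P+1}$ almost everywhere. Thus $Z(t)^{-P}\geq Z(0)^{-P}-Ct$. Suppose that $Z(0)=S^km\leq T^{-\varepsilon}$. For $t=\sup_Xu\leq CT$ we then get $Z(t)^{-P}\geq T^2-CT$, so that $Y(t)\leq Z(t)\leq2T^{-\varepsilon}$. But $U(t+2)=X$, and Claim~\ref{claim1} gives $\int_X\omega^n\leq CT^{-\varepsilon}$. This is false for large $T$.

Hence $m\geq T^{-\varepsilon}S^{-k}=T^{-k-(k+1)\varepsilon}$. As $\varepsilon$ was arbitrary, the proposition follows.
\end{proof}

\section{Monge-Amp\`ere type equations for non-pluripolar measures}
\label{S2}

In this section $\mu\neq0$ is a finite measure vanishing on pluripolar sets. We call $v\in PSH(\omega)$ a \emph{subsolution} of \eqref{eq} if $\omega_v^n\geq e^{\lambda v}\mu$, and a \emph{supersolution} if the reverse inequality holds. If $\omega_v^n\geq c\,e^{\lambda v}\mu$, then $v+\lambda^{-1}\log c$ is a subsolution.

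We first extend Lemma~\ref{dom} to $\cE(X,\omega)$. Statements of this type appear in \cite{ALS,Li26}. The proof below uses no information on masses.

\begin{lemma}
\label{domE}
Let $u\in\cE(X,\omega)$ and $v\in PSH(\omega)$.
\begin{itemize}
\item[(i)] If $\omega_u^n\leq\sigma\,\omega_v^n$ on $\{u<v\}$ with $0\leq\sigma<1$, then $u\geq v$. In particular, this inequality of measures cannot hold on all of $X$.
\item[(ii)] If $u$ is a supersolution and $v$ is a subsolution, then $u\geq v$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $u,v\leq0$. Let $\theta>0$ be so small that $\sigma<(1-\theta)^n$. Fix $\rho\in PSH(\omega)$ with $\rho\leq2u$. Choose also $\rho_\theta\in PSH(\omega)$ with $\sup_X\rho_\theta=0$ and $\rho_\theta\leq4u/\theta+C_\theta$. Put
\[
	v_\theta=(1-\theta)v+\tfrac\theta2(\rho+\rho_\theta).
\]
Then $v_\theta\leq(1-\theta)v+\theta u$ and $v_\theta\leq2u+C_\theta$. So the set $\{u<v_\theta\}$ lies in $\{u<v\}\cap\{u>-C_\theta\}$. On this set $\omega_u^n\leq\sigma(1-\theta)^{-n}\omega_{v_\theta}^n$, by \eqref{superadd}.

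By locality, Lemma~\ref{dom} applies to $\max\{u,-t\}$ and $\max\{v_\theta,-t\}$ for all $t>C_\theta$. Hence $u\geq v_\theta$. The functions $\rho_\theta$ are bounded in $L^1$, so letting $\theta\to0$ gives $u\geq v$.

The last assertion of (i) follows by adding large constants to $v$. For (ii), apply (i) to $v-\delta$ with $\sigma=e^{-\lambda\delta}$, and let $\delta\to0$.
\end{proof}

\begin{lemma}
\label{limit}
Let $u_j\in PSH(\omega)$ be bounded functions converging in capacity to $\varphi\in PSH(\omega)$. Suppose that $\psi\leq u_j\leq C$ for a fixed $\psi\in PSH(\omega)$, and that $\omega_{u_j}^n\to\nu$ in total variation. Then $\omega_\varphi^n=\nu$.
\end{lemma}

\begin{proof}
The function $\xi=\max\{\psi+t,0\}$ is bounded and quasi-continuous. By locality, $\xi\,\omega_{u_j}^n=\xi\,\omega_{\max\{u_j,-t\}}^n$. In the limit we get $\xi\nu=\xi\,\omega_{\max\{\varphi,-t\}}^n=\xi\,\omega_\varphi^n$. This holds for all $t$, and neither measure charges $\{\psi=-\infty\}$.
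\end{proof}

The next lemma is essentially due to Ko\l odziej and Nguyen \cite{KN23}. When $V=0$ it is contained in \cite[Theorem 0.1]{N16}, and then the solution is continuous. Only this case is needed when $\mu=f\omega^n$.

\begin{lemma}
\label{bounded}
If $\mu\leq C\omega_V^n$ for a bounded $V\in PSH(\omega)$, then \eqref{eq} has a bounded solution.
\end{lemma}

\begin{proof}
We use the bounded subsolution theorem of \cite{KN23}, together with the comparison principle, in the following form. Let $B$ be a coordinate ball, $K\subset B$ compact and $\gamma\in C^\infty(\partial B)$. Then $\omega_u^n=e^{\lambda u}\mathbf 1_K\mu$ has a bounded $\omega$-psh solution in $B$ with boundary values $\gamma$. This solution dominates every bounded subsolution whose upper limits on $\partial B$ are at most $\gamma$.

The family of bounded subsolutions on $X$ contains $V-C'$ and is stable under maxima. It is uniformly bounded above. Indeed, let $v$ belong to it and $M=\sup_Xv$. By \eqref{skoda} there is $t$, independent of $v$, with $\mu\{v>M-t\}\geq\mu(X)/2$. Then
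\[
	\tfrac12e^{\lambda(M-t)}\mu(X)\leq\int_X\omega_{\max\{v-M,-t\}}^n\leq C_t .
\]
By Choquet's lemma and monotone convergence, the regularised upper envelope $\varphi$ of the family is again a subsolution.

Let $B$ be a coordinate ball with $\mu(\partial B)=0$. Take compact sets $K_j\nearrow B$ and smooth functions $\gamma_j\searrow\varphi$ on $\partial B$. The corresponding local solutions decrease to a solution $u\geq\varphi$ of \eqref{eq} in $B$, whose upper limits on $\partial B$ are at most $\varphi$. Replacing $\varphi$ by $u$ in $B$ gives a subsolution on $X$. Hence $\varphi=u$ in $B$.
\end{proof}

By Cegrell's theorem \cite[Theorem 6.3]{Ce98}, $\mu$ is locally absolutely continuous with respect to the Monge-Amp\`ere measure of a bounded psh function. Using Lemma~\ref{ext}(i) we can therefore write $\mu=g\,\omega_V^n$ with $V\in PSH(\omega)$ bounded. If $\mu=f\omega^n$ we take $V=0$. Let $\varphi_j$ be the bounded solution of
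\[
	\omega_{\varphi_j}^n=e^{\lambda\varphi_j}\min\{g,j\}\,\omega_V^n .
\]

\begin{proposition}
\label{reduce}
\begin{itemize}
\item[(i)] Suppose that \eqref{eq} has a subsolution, or that $\kappa(\lambda)>0$. Then $\varphi_j$ decreases to a solution $\varphi$ which dominates every subsolution.
\item[(ii)] If there is a subsolution for every $\lambda>0$, then for every $\lambda>0$ the function $\varphi$ is the unique solution in $\cE(X,\omega)$.
\item[(iii)] Conversely, if there is a solution in $\cE(X,\omega)$ for one $\lambda>0$, then there is a subsolution for every $\lambda>0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{domE}(ii), the sequence $\varphi_j$ decreases and lies above every subsolution. By smooth approximation, the infimum defining $\kappa(\lambda)$ is unchanged if it is taken over bounded functions. Hence
\[
	\mu(X)\geq\int_Xe^{-\lambda\varphi_j}\omega_{\varphi_j}^n\geq\kappa(\lambda)\,e^{-\lambda\sup_X\varphi_j}.
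\]
Under either hypothesis the limit $\varphi$ is therefore not identically $-\infty$. Lemma~\ref{limit} with $\psi=\varphi$ shows that it is a solution.

(ii) Let $A\geq1$ and let $v$ be a subsolution for the parameter $\lambda/A$. By \eqref{superadd}, $\omega_{v/A}^n\geq A^{-n}e^{\lambda v/A}\mu$. So $\varphi\geq v/A-C$ by (i), which means that $\varphi\in\cE(X,\omega)$. Uniqueness follows from Lemma~\ref{domE}(ii).

(iii) There is $u\in\cE(X,\omega)$ with $u\leq0$ and $\omega_u^n\geq c\,e^{\lambda u}\mu$. Given $\lambda'>0$, choose $A\geq\max\{1,2\lambda/\lambda'\}$ and $\rho\in PSH(\omega)$ with $\rho\leq Au$. Then $v=(u+\rho)/2$ satisfies $\lambda'v\leq\lambda u$, and so $\omega_v^n\geq2^{-n}c\,e^{\lambda'v}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical} (i)--(iii)]
Corollary~\ref{finite} shows that $\lambda_c$ is finite. Parts (i) and (iii) follow from Proposition~\ref{reduce}.

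For (ii), suppose that $\kappa(\lambda)=0$. Choose smooth $u_j\in PSH(\omega)$ with $\sup_Xu_j=0$ and $\int_Xe^{-\lambda u_j}\omega_{u_j}^n\leq4^{-j}$. Define $f\in L^1$ by
\[
	f\omega^n=\sum_{j\geq1}2^je^{-\lambda u_j}\omega_{u_j}^n .
\]
Each $u_j-\lambda^{-1}j\log2$ is a bounded supersolution. A solution would lie below all of them, which is impossible.
\end{proof}

\section{Densities in $L\log^aL$}
\label{S3}

Proposition~\ref{mass} provides subsolutions above the critical exponent, without help from the factor $e^{\lambda\varphi}$.

\begin{proposition}
\label{sub}
If $f\in L\log^aL$ with $a>n-2$, there are $\psi\in PSH(\omega)$, $\psi\leq0$, and $c>0$ such that $\omega_\psi^n\geq cf\omega^n$.
\end{proposition}

\begin{proof}
Put $\varepsilon=(a-k)/3$ and $T_j=2^j$. Write $f=\sum_{j\geq0}f_j$, where $f_0$ is the restriction of $f$ to $\{f\leq e\}$ and, for $j\geq1$, $f_j$ is its restriction to $\{T_{j-1}<\log f\leq T_j\}$. Then $\int_Xf_j\omega^n\leq CT_j^{-a}$. Choose smooth functions $0<g_j\leq2e^{T_j}$ with $\|g_j-f_j\|_2\leq T_j^{-a}$. By \cite{TW10} there are smooth $u_j\in PSH(\omega)$, $\sup_Xu_j=0$, and constants $c_j>0$ such that
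\[
	\omega_{u_j}^n=c_jg_j\omega^n .
\]

If $j$ is large and $c_j\leq T_j^\varepsilon$, this measure has density at most $e^{2T_j}$ and mass at most $CT_j^{-k-2\varepsilon}$. This contradicts Proposition~\ref{mass}. Therefore $c_j\geq cT_j^\varepsilon$ for all $j$.

Let $h_j$ be given by Lemma~\ref{ext}(ii) for $|g_j-f_j|$. By \eqref{superadd}, the function $\psi_j=(u_j+h_j)/2\leq0$ satisfies $\omega_{\psi_j}^n\geq cT_j^\varepsilon f_j\omega^n$. Let $\theta_j$ be proportional to $T_j^{-\varepsilon/n}$, with $\sum\theta_j=1$. The $\psi_j$ are bounded in $L^1$, so $\psi=\sum\theta_j\psi_j$ belongs to $PSH(\omega)$. For each $j$ we have $\omega_\psi^n\geq\theta_j^n\omega_{\psi_j}^n\geq cf_j\omega^n$, with $c$ independent of $j$. The $f_j$ are carried by disjoint sets, and the result follows.
\end{proof}

To reach the critical exponent we interpolate between this subsolution and the one which exists for all of $L^1$ when $\lambda$ is large.

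\begin{proof}[Proof of Theorem~\ref{critical} (iv)]
By part (i) we may assume $a>0$. Since $\lambda>(1-a/k)\lambda_c$, we can choose $\lambda'>\lambda_c$, $\theta\in(1-a/k,1)$ and $\delta\in(0,1)$ with $\theta\lambda'\leq(1-\delta)\lambda$. Put $L=\log(e+f)$ and
\[
	F_0=fL^a,\qquad F_1=fL^{-a\theta/(1-\theta)},\qquad\mbox{so that}\quad f=F_0^\theta F_1^{1-\theta}.
\]
As $F_0\in L^1$, part (i) gives $\rho\in PSH(\omega)$, $\rho\leq0$, with $\omega_\rho^n\geq e^{\lambda'\rho}F_0\omega^n$. Next, $F_1\leq f$ and $F_1L^{a/(1-\theta)}=F_0$, so $F_1\in L\log^{a/(1-\theta)}L$. Since $a/(1-\theta)>k$, Proposition~\ref{sub} gives $\psi\leq0$ with $\omega_\psi^n\geq cF_1\omega^n$. For $v=(1-\delta)\rho+\delta\psi$ we obtain
\[
	\omega_v^n\geq c\,\big(e^{\lambda'\rho}F_0+F_1\big)\omega^n\geq c\,e^{\theta\lambda'\rho}f\omega^n\geq c\,e^{\lambda v}f\omega^n .
\]
Now apply Proposition~\ref{reduce}(i).
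\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There is a solution for every $\lambda>0$. For $n\geq3$ this is Theorem~\ref{critical}(iv) with $a=n-2$. For $n=2$ it is Theorem~\ref{critical}(i), because $\lambda_c=0$ by Corollary~\ref{finite}. Parts (i) and (ii) of Proposition~\ref{reduce} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zero}]
The constant is unique by Lemma~\ref{domE}(i). A solution for $\lambda=0$ would give a subsolution for every $\lambda>0$, so the last assertion follows from Theorem~\ref{sharp}. We turn to existence.

Put $g=f\log^{(a-k)/2}(e+f)$. Proposition~\ref{sub} applies to $g$, and gives $\psi\leq0$ with $\omega_\psi^n\geq c_*g\,\omega^n$ for some $c_*>0$. By \cite[Theorem 0.1]{KN15} there are continuous $u_j\in PSH(\omega)$ and $c_j>0$ with
\[
	\omega_{u_j}^n=c_j\min\{f,j\}\,\omega^n,\qquad\sup_Xu_j=0 .
\]
By Lemma~\ref{domE}(i), $c_j$ decreases to a limit $c\geq c_*$. After passing to a subsequence, $u_j\to\varphi\in PSH(\omega)$ in $L^1$.

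Fix $\eta\in(0,1)$. For a Borel set $E$, let $h$ be given by Lemma~\ref{ext}(ii) for $\mathbf 1_E$, and put $\chi_E=(\psi+h)/2$. The ratio $g/f$ is large where $f$ is large. Hence, if $\Vol(E)$ is small enough in terms of $\eta$,
\[
	\eta^n\omega_{\chi_E}^n\geq2c_1f\omega^n\geq2\omega_{u_j}^n\quad\mbox{on }E\mbox{, for all }j .
\]
We combine this with Lemma~\ref{domE}(i) twice.

First take $E=\{u_j<-t\}$, with $t$ large and independent of $j$, as \eqref{skoda} allows. Then $u_j\geq\eta\chi_E-t\geq\eta\psi/2-C_\eta$. This shows that $\varphi\in\cE(X,\omega)$, and that $u_j\geq\psi/2-C_0$ for a fixed $C_0$.

Next take $E=\{u_j<u_l-\eta\}$ with $j,l$ large. The function $(1-\eta)u_l+\eta(\chi_E-C_0-1)$ is at most $u_l-\eta$, so by the lemma it is at most $u_j$. Thus $u_j\geq u_l+\eta(\psi/2-C_0-2)$, and the same holds with $j$ and $l$ interchanged.

It follows that $u_j\to\varphi$ uniformly on each set $\{\psi>-t\}$, and hence in capacity. Lemma~\ref{limit} gives $\omega_\varphi^n=cf\omega^n$.
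\end{proof}

\section{Optimality of the exponent}
\label{S4}

Here we prove Theorem~\ref{sharp}, so $k=n-2\geq1$. Our manifolds are flat bundles over Schottky quotients of domains in $\bP^3$. Such quotients go back to Nori \cite{No86}; see also Guillot \cite{Gu07}. We shall see that along a certain piece of surface, an $\omega$-psh function can tend to $-\infty$ at most like $-C\log\log(1/\operatorname{dist})$.

Let $\bD$ be the unit disc. Choose $2k$ distinct numbers $b_{i,\pm}\in(0,\frac12)$, $1\leq i\leq k$. Let $0<\tau\leq\frac14$ be so small that the closed discs of radius $\tau$ about them are disjoint. For each such number $b$ put
\[
	g_b(z)=b+\frac{\tau^2z}{1-bz},\qquad
	\gamma_b(\xi_0,\xi_1)=\big(\xi_0-b\xi_1,\ b\xi_0+(\tau^2-b^2)\xi_1\big).
\]
The map $g_b$ sends $\overline\bD$ into the disc of radius $\tau$ about $b$, and
\begin{equation}
\label{gamma}
	\gamma_b(1,p)=(1-bp)\,(1,g_b(p)),\qquad\gamma_b(g_b(q),1)=\frac{\tau^2}{1-bq}\,(q,1).
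\end{equation}
On $\bP^1$ use the coordinates $p=\xi_1/\xi_0$ and $q=1/p$. Then $\gamma_b$ maps the complement of $\{|q-b|\leq\tau\}$ onto $\{|p-b|<\tau\}$. So the $\gamma_b$ freely generate a classical Schottky group $\Gamma\subset PGL_2(\bC)$. Its limit set $\Lambda$ misses the unit circle.

Let $\Gamma$ act diagonally on $\bP^3=\bP(\bC^2\oplus\bC^2)$. The map $[v:w]\mapsto[vv^*+ww^*]$ is continuous and equivariant, with connected fibres. Its image, the projectivised cone of non-negative Hermitian matrices, is the closed hyperbolic ball $\mathbb H^3\cup\bP^1$. On the complement of $\Lambda$ in this ball, $\Gamma$ acts freely and properly discontinuously, and the quotient is a compact handlebody. The action is therefore free, properly discontinuous and cocompact on the preimage
\[
	\Omega=\bP^3\setminus\{[v:w]:\ v,w\mbox{ lie on a common line }\xi\in\Lambda\}.
\]

We also let $\Gamma$ act on $(\bP^1)^{k-1}$, with coordinates $x_2,\dots,x_k$. The generators with $b=b_{1,\pm}$ act trivially. For $i\geq2$, the generator with $b=b_{i,\pm}$ replaces $x_i$ by $(x_i\pm2)/4$ and fixes the other coordinates. Our compact $n$-fold is
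\[
	X=\Gamma\backslash\big(\Omega\times(\bP^1)^{k-1}\big).
\]

For $x=(x_1,\dots,x_k)$ let $\Psi(q,s,x)\in X$ be the class of
\[
	\big([(q,1):s(1,x_1)],\ x_2,\dots,x_k\big),
\]
whenever the first entry lies in $\Omega$. The map $\Psi$ is holomorphic, and it is locally biholomorphic where $s\neq0$. It is defined near the three compact sets
\begin{gather*}
	H_1=\{|q|\leq1,\ \tau^2/4\leq|s|\leq1\}\times\overline\bD^k,\qquad
	H_2=\{|q|=1,\ |s|\leq1\}\times\overline\bD^k,\\
	H_3=\{\tfrac34\leq|q|,|s|\leq\tfrac54\}\times(\tfrac12\overline\bD)^k .
\end{gather*}
Indeed, $(q,1)$ and $s(1,x_1)$ are dependent only if $s=0$ or $qx_1=1$, and on these sets this forces $|q|=1$.

Fix a Hermitian metric $\omega$ on $X$, and $A>0$ with $\Psi^*\omega\leq A\,dd^c|(q,s,x)|^2$ near $H_1\cup H_2\cup H_3$. Put $r_j=\exp(-2^j)$.

\begin{lemma}
\label{loglog}
Let $\varphi\in PSH(\omega)$, $\varphi\leq0$, and $U(x)=\max_{|q|=|s|=1}\varphi(\Psi(q,s,x))$. Then there is a constant $C_\varphi$ such that
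\[
	\max_{(r_j\overline\bD)^k}U\geq-2Akj-C_\varphi\qquad\mbox{for all }j\geq1 .
\]
\end{lemma}

\begin{proof}
Write $u=\varphi\circ\Psi$. Let a generator $\gamma_b$ act on $\overline\bD^k$ by $g_b$ in the variable $x_1$, and as above in the other variables. By \eqref{gamma},
\[
	\Psi(q,s,\gamma_bx)=\Psi(g_b(q),s',x),\qquad s'=\frac{\tau^2s}{(1-bq)(1-bx_1)}.
\]
If $|q|=|s|=1$, then $(g_b(q),s',x)\in H_1$. Apply the maximum principle to $u+A|q|^2$ on a disc in $H_1$, and then to $u+A|s|^2$ on discs in $H_2$. This gives
\begin{equation}
\label{quasi}
	U(\gamma_bx)\leq U(x)+2A,\qquad x\in\overline\bD^k .
\end{equation}

We need the following fact in one variable.

\begin{claim}
\label{cantor}
Let $\phi_\pm$ be M\"obius maps sending $\overline\bD$ onto disjoint discs in $\frac34\overline\bD$. Let $D\subset\bD$ be a closed disc of radius at least $\exp(-C_12^j)$. Let $K$ be the union of its $2^j$ images under the compositions of $j$ of the maps $\phi_\pm$. If $V\leq0$ is subharmonic on $\bD$ and $V\leq-L<0$ on $K$, then $V\leq-cL$ on $\frac12\bD$, where $c>0$ depends only on $\phi_\pm$ and $C_1$.
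\end{claim}

\begin{proof}[Proof of Claim~\ref{cantor}]
On $\overline\bD$ the maps $\phi_\pm$ shrink distances by at most a fixed factor. So the $2^j$ discs have radii at least $\exp(-C2^j)$. Moreover, if two compositions first differ in the $l$-th place from the left, the two discs are at distance at least $e^{-Cl}$.

Let $\nu$ be the average of the normalised length measures on the boundary circles, and put
\[
	G(z)=\int\log\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|\,d\nu(\zeta).
\]
On the support of $\nu$ we have $G\geq-\log2-C-\sum_lCl\,2^{-l}\geq-C'$. The maximum principle gives $V\leq LG/C'$ on $\bD$. Finally, $G\leq-c$ on $\frac12\bD$.
\end{proof}

The function $V=U+A(|x|^2-k)$ is psh and non-positive on $\bD^k$. It is not identically $-\infty$, because $\{|q|=|s|=1\}\times\bD^k$ is not pluripolar. Define $L$ by $\max_{(r_j\overline\bD)^k}U=-2Akj-L$. We must bound $L$ from above, so suppose $L>0$.

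Apply to the polydisc $(r_j\overline\bD)^k$ any $j$ generators with index $i=k$, then any $j$ with index $k-1$, and so on down to $i=1$. By \eqref{quasi}, $V\leq-L$ on all the resulting polydiscs. Their projections to the variables $x_2,\dots,x_k$ fill $K^{k-1}$, where $K$ is the set of the claim for the maps $(z\pm2)/4$ and the disc $r_j\overline\bD$. Over each point of $K^{k-1}$ they contain a set as in the claim, for the maps $g_{b_{1,\pm}}$ and a disc of radius at least $e^{-Cj}r_j$.

We apply the claim in the variable $x_1$, and then in $x_2,\dots,x_k$ in turn. This gives $V\leq-c^kL$ on $(\frac12\bD)^k$. Hence $L$ is bounded independently of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Given $0\leq a<k$, put $a'=(a+k)/2$ and
\[
	E_j=\Psi\big(H_3\cap\{x\in(2r_j\overline\bD)^k\}\big),\qquad
	f=1+\sup_{j\geq1}\ 2^{-a'j}r_j^{-2k}\mathbf 1_{E_j}.
\]
Since $\Vol(E_j)\leq Cr_j^{2k}$, we have
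\[
	\int_Xf\log^a(e+f)\,\omega^n\leq C+C\sum_j2^{(a-a')j}<+\infty .
\]

Suppose that $\varphi\in PSH(\omega)$ is a subsolution for $\mu=f\omega^n$. We may assume $\varphi\leq0$. From now on constants may depend on $\varphi$, but not on $j$. By Lemma~\ref{loglog} there is a point $\zeta_j=(q,s,x)$, with $|q|=|s|=1$ and $x\in(r_j\overline\bD)^k$, at which $u=\varphi\circ\Psi\geq-2Akj-C$. Let $\Pi_j$ be the polydisc with centre $\zeta_j$ and radii $(\frac18,\frac18,r_j,\dots,r_j)$. Let $\Pi_j'\subset H_3$ be the concentric polydisc with all radii $\frac14$.

By the sub-mean value inequality, the mean of $u$ over $\Pi_j$ is at least $-2Akj-C$. Put $t_j=5Akj$. For large $j$ it follows that $u>-t_j$ on at least half of $\Pi_j$. Since $\Psi(\Pi_j)\subset E_j$, the psh function
\[
	w_j=\max\{u,-t_j\}+A|(q,s,x)|^2
\]
satisfies
\[
	\int_{\Pi_j}(dd^cw_j)^n\geq\int_{\Pi_j\cap\{u>-t_j\}}\Psi^*\big(e^{\lambda\varphi}f\omega^n\big)\geq c\,e^{-\lambda t_j}\,2^{-a'j}.
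\]

On the other hand, the oscillation of $w_j$ on $\Pi_j'$ is at most $Cj$. The capacity of concentric polydiscs is the product of the one-variable capacities. Therefore
\[
	\int_{\Pi_j}(dd^cw_j)^n\leq Cj^n\capa(\Pi_j,\Pi_j')\leq Cj^n2^{-kj}.
\]
Letting $j\to\infty$ we obtain $5Ak\lambda\geq(k-a')\log2$, that is,
\[
	\lambda\geq\Big(1-\frac a{n-2}\Big)\frac{\log2}{10A}.
\]
For smaller $\lambda$ there is thus not even a subsolution. This proves (i), and (ii) follows by Proposition~\ref{reduce}(iii).
\end{proof}

\end{document}
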